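\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{krule}{Reduction Rule}

\begin{document}

\title{An Elementary Approach to Linear Ordering Parameterized Above Its Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gutin, Kim, Szeider and Yeo used a second moment argument to show that
\textsc{Linear Ordering}, parameterized above half the total weight, has a
kernel with $O(k^2)$ arcs. We prove their theorem, for arbitrary positive
integral weights and with the same constant, by a short induction that deletes
both ends of a heaviest arc. The proof uses no probability, no case analysis
and no outside result. It also finds a solution in polynomial time whenever the
reduced instance exceeds the kernel bound.
\end{abstract}

\section{Introduction}

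A \emph{kernelization} for a parameterized problem is a polynomial-time
algorithm that replaces an instance $(I,k)$ by an equivalent instance $(I',k')$,
the \emph{kernel}, in which $k'\le k$ and the size of $I'$ is bounded in terms
of $k$ alone. A decidable problem that has a kernelization is fixed-parameter
tractable.

In \textsc{Linear Ordering} one looks for a heaviest acyclic subdigraph of a
digraph with positive arc weights $w_{ij}$. If $W$ is the total weight, then
weight $W/2$ can always be reached, and a directed 2-cycle with equal weights
allows no more. Mahajan, Raman and Sikdar~\cite{MRS} asked, for unit weights,
whether reaching $W/2+k$ is fixed-parameter tractable with parameter $k$. Gutin,
Kim, Szeider and Yeo~\cite[Theorem~1]{GKSY} answered this by giving a kernel
with $O(k^2)$ arcs for all positive integral weights. More precisely, they
showed that once 2-cycles are cancelled, every instance with
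$\sum w_{ij}^2\ge 12k^2$ is a \textsc{yes}-instance. Their proof takes a random
ordering of the vertices, estimates a second moment by going through the five
possible relative positions of two arcs, and ends with an inequality for
symmetric random variables.

Other routes to a quadratic number of arcs are known. One starts from the random
vertex-peeling method of Berger and Shor~\cite{BS} and its weighted version by
Alon~\cite{Alon}. Zhou~\cite{Zhou} recently found the optimal constant for this
type of bound. It is often much stronger than the bound needed here, but it
rests on a Khintchine-type inequality. Another route is to bound the number of
vertices by $O(k)$. This follows from the spanning tree bound of Poljak and
Turz\'{\i}k~\cite{PT} for connected oriented graphs (see also Raman and
Saurabh~\cite{RS}), which requires an induction that keeps track of
connectivity. Kim and Williams~\cite{KW} obtained linearly many variables by
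passing to linear equations modulo~2. A bound on the number of vertices does not
by itself bound the weights.

Here is the idea of our proof. Let $s$ be the largest amount by which the
forward arcs of an ordering can outweigh the backward arcs. In a digraph without
2-cycles, the arcs leaving any one vertex weigh at most $s$ in total, and so do
the arcs entering it. Hence deleting both ends of an arc removes weight at most
$4s$, while it lowers $s$ by at least the weight of that arc. The quadratic
bound follows by induction.

Some ingredients are borrowed. The reduction rule is that of~\cite{GKSY}.
Joining two orderings in the better of the two ways is a standard step, which
underlies~\cite{PT} and is used by Crowston, Gutin and Jones~\cite{CGJ}. Placing
a vertex at one end of an ordering is the basic move of~\cite{BS}. Playing a
matching against a degree bound is familiar in kernelization; see, for example,
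Gutin and Yeo~\cite{GY} on bisections. Our contribution is the observation that
these steps suffice, through the induction of Lemma~\ref{lem:main}, to give the
exact bound of~\cite{GKSY}.

In Section~\ref{sec:ineq} we prove two inequalities for orderings. In
Section~\ref{sec:lo} we derive the kernel and show how to find a solution.
Section~\ref{sec:disc} contains remarks on the constants and on the number of
vertices.

\section{Ordering Inequalities}\label{sec:ineq}

Throughout, $D=(V,A)$ is a digraph without loops or parallel arcs, and each arc
$ij$ has a positive weight $w_{ij}$. We call $D$ an \emph{oriented graph} if it
has no directed 2-cycle. We write $w^+(v)$ and $w^-(v)$ for the total weights of
the arcs leaving and entering a vertex $v$, and $D[S]$ for the subdigraph
induced by $S\subseteq V$.

In an ordering of $V$, an arc $ij$ is \emph{forward} if $i$ precedes $j$, and
\emph{backward} otherwise. The \emph{surplus} of the ordering is the weight of
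its forward arcs minus the weight of its backward arcs. Let $s(D)$ be the
maximum surplus of an ordering; it is $0$ if $D$ has no arcs or no vertices.
Reversing an ordering negates its surplus, so $s(D)\ge 0$ for every $D$.

\begin{lemma}\label{lem:tools}
Let $D=(V,A)$ be an oriented graph.
\begin{enumerate}
\item[\rm(a)] For every $S\subseteq V$, we have $s(D)\ge s(D[S])+s(D-S)$.
\item[\rm(b)] For every $v\in V$, we have $w^+(v)\le s(D)$ and $w^-(v)\le s(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take optimal orderings of $D[S]$ and $D-S$ and place one after the other.
Swapping the two blocks negates the contribution of the arcs between them, so in
one of the two arrangements this contribution is nonnegative.

(b) Let $S$ consist of $v$ and its out-neighbors. Since $D$ is oriented, no arc
of $D[S]$ enters $v$. Thus $v$, followed by an ordering of $S\setminus\{v\}$
with nonnegative surplus, is an ordering of $D[S]$ with surplus at least
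$w^+(v)$. By (a), $s(D)\ge s(D[S])\ge w^+(v)$. For $w^-(v)$, take the
in-neighbors instead and put $v$ last.
\end{proof}

\section{Linear Ordering}\label{sec:lo}

We keep the name given to the problem in~\cite{GKSY}.

\begin{quote}
\textsc{Linear Ordering Above Tight Lower Bound} (\textsc{LOALB})\nopagebreak

\emph{Instance:} A digraph $D$ with positive integral arc weights of sum $W$,
and an integer $k\ge 1$.\nopagebreak

\emph{Parameter:} $k$.\nopagebreak

\emph{Question:} Does some acyclic subdigraph of $D$ weigh at least $W/2+k$?
\end{quote}

A set of arcs is acyclic exactly when all its arcs are forward in some ordering,
and the forward arcs of an ordering with surplus $t$ weigh $(W+t)/2$. Hence the
answer is \textsc{yes} if and only if $s(D)\ge 2k$.

\begin{krule}\label{rule}
If $ij$ and $ji$ are both arcs, subtract $\min\{w_{ij},w_{ji}\}$ from both
weights and discard any arc whose weight becomes zero.
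\end{krule}

Exactly one of $ij$ and $ji$ is forward in any ordering, so the rule changes the
surplus of no ordering. Applying it to every 2-cycle leaves an oriented graph.

Let $W^{(2)}(D)=\sum_{ij\in A}w_{ij}^2$.

\begin{lemma}\label{lem:main}
Every oriented graph $D$ satisfies $W^{(2)}(D)\le 3\,s(D)^2$.
\end{lemma}
\begin{proof}
We use induction on the number of arcs; if there are none, both sides are $0$.
Let $s=s(D)$, let $uv$ be a heaviest arc, let $\mu=w_{uv}$, and let
$D'=D-\{u,v\}$. Since $s(D[\{u,v\}])=\mu$, Lemma~\ref{lem:tools}(a) gives
\begin{equation}\label{eq:drop}
0\le s(D')\le s-\mu .
\end{equation}
The arcs incident with $u$ or $v$ have total weight
\begin{equation}\label{eq:lost}
w^+(u)+w^-(u)+w^+(v)+w^-(v)-\mu\le 4s-\mu ,
\end{equation}
by Lemma~\ref{lem:tools}(b), and each of them weighs at most $\mu$. So their
squared weights sum to at most $\mu(4s-\mu)$. By the induction hypothesis for
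$D'$ and by~(\ref{eq:drop}),
\[
W^{(2)}(D)\le 3(s-\mu)^2+\mu(4s-\mu)=3s^2-2\mu(s-\mu)\le 3s^2 .\qedhere
\]
\end{proof}

The theorem of Gutin et al.\ follows at once.

\begin{theorem}[\cite{GKSY}]\label{thm:main}
\textsc{LOALB} has a kernel with $O(k^2)$ arcs. In fact, the kernel satisfies
$|A|\le W^{(2)}<12k^2$.
\end{theorem}
\begin{proof}
Apply Rule~\ref{rule} to every 2-cycle and delete all isolated vertices. This
takes polynomial time and yields an equivalent instance $(D,k)$ in which
$D=(V,A)$ is oriented. If $W^{(2)}(D)\ge 12k^2$, then $s(D)\ge 2k$ by
Lemma~\ref{lem:main}, and we output a fixed \textsc{yes}-instance: one arc of
weight $2$, with parameter $1$. Otherwise we output $(D,k)$. As the weights are
positive integers, $|A|\le W^{(2)}(D)<12k^2$.
\end{proof}

This completes the proof. We add that the same argument constructs a solution.
Given an oriented graph $D$ with no arcs, return any ordering. Otherwise choose
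$uv$, $\mu$ and $D'$ as in Lemma~\ref{lem:main}, recursively compute an ordering
of $D'$, of surplus $g'\ge 0$, and form five orderings of $D$.
\begin{itemize}
\item The first has the block $(u,v)$ before or after the ordering of $D'$,
whichever is better. Its surplus is at least $g'+\mu$.
\item The other four come from the proof of Lemma~\ref{lem:tools}(b) and have
surplus at least $w^+(u)$, $w^-(u)$, $w^+(v)$ and $w^-(v)$, respectively. For
these, the orderings of $S\setminus\{u\}$ or $S\setminus\{v\}$ and of $D-S$ need
only have nonnegative surplus, so an arbitrary ordering or its reverse will do.
\end{itemize}
Return the best of the five, and let $g$ be its surplus. Then (\ref{eq:drop})
and (\ref{eq:lost}) hold with $g$ and $g'$ in place of $s$ and $s(D')$, so the
same induction gives $W^{(2)}(D)\le 3g^2$. Each call makes at most one recursive
call, so the running time is polynomial. If $W^{(2)}(D)\ge 12k^2$, then
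$g\ge 2k$, and the forward arcs form a solution, also in the digraph as it was
before Rule~\ref{rule} was applied. The procedure described in~\cite{GKSY} for
this case uses a second reduction rule and a search taking time $2^{O(k^2)}$.

\section{Discussions}\label{sec:disc}

The constant in Lemma~\ref{lem:main} cannot be improved: a directed triangle
with unit weights has $s=1$ and $W^{(2)}=3$.

If one only wants to bound the total weight, any arc can serve as $uv$. For
integral weights we have $\mu\ge 1$, so (\ref{eq:drop}) and (\ref{eq:lost})
give, by induction,
\[
W\le (s-1)(2s-1)+(4s-1)=s(2s+1).
\]
A \textsc{no}-instance has $s\le 2k-1$. Thus, after Rule~\ref{rule}, it
satisfies $|A|\le W<8k^2$.

Lemma~\ref{lem:tools} also recovers the known linear bound on the number of
vertices. Let $D$ be an oriented graph with integral weights and no isolated
vertices, and take a minimal set of arcs covering all vertices. Each of these
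arcs has an end that lies on no other, so they form vertex-disjoint stars. In a
star with $t$ arcs and $t+1$ vertices, at least $\lceil t/2\rceil\ge (t+1)/3$
arcs point the same way with respect to the center. Applying part (b) to the
subdigraph induced by each star and summing by part (a), we get
$|V|\le 3s(D)$. So a reduced \textsc{no}-instance has at most $6k-3$ vertices.

Finally, the paper~\cite{GKSY} also contains kernels for special cases of
\textsc{Max Lin-2} and \textsc{Max Exact $r$-SAT}. Those results are independent
of Theorem~\ref{thm:main} and are not treated here. It would be interesting to
know whether an equally short induction gives them.

\end{document}
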